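\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\oc}{\overline{c}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[A short proof of the Jeanjean--Sirakov theorems]
{A short proof of existence and multiplicity for elliptic problems
with quadratic growth in the gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the existence and multiplicity theorems of Jeanjean
and Sirakov for elliptic problems with quadratic growth in the gradient and a
non-coercive zero order term. The main step, the boundedness of Palais--Smale
sequences, is reduced to one identity and the Cauchy--Schwarz inequality. The
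proofs work in any bounded domain, and the multiplicity theorem no longer
needs the negative part of the source term to be small.
\end{abstract}
\maketitle

\section{Introduction}

The Dirichlet problem
\begin{equation}\label{model}
-\Delta u=c_0(x)u+\mu|\nabla u|^2+f(x),\qquad u\in H^1_0(\Omega),
\end{equation}
is the basic example of an elliptic equation with natural growth in the
gradient. For $c_0\le0$ it has at most one bounded solution \cite{ADJT}.
Jeanjean and Sirakov \cite{JS} showed that it has at least two when $\mu\ne0$,
$c_0\gneqq0$ and the data are suitably small. From this they deduced an
existence theorem for all equations whose right-hand side is dominated by that
of \eqref{model}.

An exponential change of unknown turns \eqref{model} into a variational
problem, and two difficulties then appear. The new nonlinearity grows like
$s\ln s$, which is too slow for the Ambrosetti--Rabinowitz condition. Moreover,
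one has to show that the change of unknown can be undone at each critical
point. We shall see that \emph{each difficulty is removed in a few lines by an
elementary property of $s\ln s$: the first by the form of its primitive, the
second by its convexity}.

The theorems are stated and compared with the literature in
Section~\ref{results}, and Section~\ref{frame} explains the method.
Sections~\ref{link}--\ref{proofs} contain the proofs. Section~\ref{final}
comments on the hypotheses.

\section{Main Results}\label{results}

Let $\Omega\subset\R^N$, $N\ge3$, be a bounded domain, with no assumption on
its boundary. Throughout we suppose that
\[
\mathbf{(H)}\quad
\begin{cases}
A\in L^\infty(\Omega)^{N\times N},\quad A(x)\xi\cdot\xi\ge\lambda|\xi|^2
\ \text{ for some }\lambda>0,\\[2pt]
c_0,f\in L^p(\Omega)\ \text{ for some }p>N/2,\quad c_0\ge0 .
\end{cases}
\]
We write $2^*=2N/(N-2)$, and $C_N$ is the best constant in the Sobolev
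inequality $C_N\|v\|_{2^*}^2\le\|\nabla v\|_2^2$. The existence theorem concerns
the problem
\begin{equation}\label{general}
-\dv(A(x)\nabla u)=H(x,u,\nabla u),\qquad u\in H^1_0(\Omega).
\end{equation}

\begin{theorem}\label{exist}
Assume $(H)$. Let $H(x,s,\xi)$ be a Carath\'eodory function such that, for some
$\mu>0$,
\[
|H(x,s,\xi)|\le c_0(x)|s|+\mu|\xi|^2+f(x),\qquad
\mu\|f\|_{N/2}\le\lambda^2C_N .
\]
There is $\oc>0$, depending only on $N$, $p$, $|\Omega|$, $\lambda$ and
$\mu\|f\|_p$, such that \eqref{general} has a bounded solution whenever
$\|c_0\|_p<\oc$.
\end{theorem}

The multiplicity theorem concerns the following problem, which is
\eqref{model} when $A$ is the identity:
\begin{equation}\label{P}
-\dv(A(x)\nabla u)=c_0(x)u+\mu A(x)\nabla u\cdot\nabla u+f(x),
\quad u\in H^1_0(\Omega).
\end{equation}

\begin{theorem}\label{mult}
Assume $(H)$, with $A$ symmetric and $c_0\not\equiv0$. Let
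$\mu\in\R\setminus\{0\}$ and
\[
\|[\mu f]^+\|_{N/2}\le\lambda C_N .
\]
There is $\oc>0$, depending only on $N$, $p$, $|\Omega|$, $\lambda$ and
$\|[\mu f]^+\|_p$, such that \eqref{P} has at least two bounded solutions
whenever $\|c_0\|_p<\oc$.
\end{theorem}

\begin{remark}
Theorem~\ref{mult} contains \cite[Theorem 2]{JS} and its matrix version in
\cite[Section 7]{JS}. There the condition on $[\mu f]^+$ is strict, and
$\|[\mu f]^-\|_p<\oc$ is also required.
\end{remark}

\begin{remark}
Taking $\lambda=1$ in Theorem~\ref{exist} gives \cite[Theorem 1]{JS} for every
$A\ge I$. The statement in \cite{JS} does not display the dependence on
$\lambda$, which is unavoidable when $\lambda$ is small; see
Section~\ref{final}.
\end{remark}

We turn to earlier work, starting with Theorem~\ref{exist}. In \cite{JS} it is
derived from the multiplicity theorem through a general theorem on sub- and
supersolutions. We need neither, and apply directly the approximation scheme
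and the exponential test functions of Boccardo, Murat and Puel \cite{BMP}. The
case $c_0=0$ is treated by Ferone and Murat \cite{FM}. A non-variational
approach to $c_0\ge0$ was given by Hamour and Murat \cite{HM}, for
$f\in L^{N/2}(\Omega)$ and solutions which need not be bounded.

For Theorem~\ref{mult} we keep the outline of \cite{JS}: the change of unknown
of Kazdan and Kramer \cite{KK}, a local minimum and a mountain pass. In
\cite{JS} the Cerami sequences are bounded by contradiction. One normalizes the
sequence, distinguishes two cases according to its weak limit, and in one of
them maximizes the functional along rays. De Coster and Fern\'andez \cite{DF1}
and Chaouai and Maatouk \cite{CM}, who treat the $p$-Laplacian, also argue by
contradiction. The closest work is that of Jeanjean and Ramos Quoirin
\cite{JR}, where $f\gneqq0$ and $c_0$ may change sign. They already use the
explicit primitive of the nonlinearity to control $\int c_0(v_n^+)^2$ along a
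Palais--Smale sequence, as the last step of a contradiction argument in which
the weak limit of the normalized sequence is first shown to vanish. We observe
that for $c_0\ge0$ such a control is all that is needed. The principle behind
this, to bound a weak norm by $2I(v)-I'(v)v$ and then to interpolate, is that
of Costa and Magalh\~aes \cite{CoMa}. It is also standard for the logarithmic
Schr\"odinger equation; see d'Avenia, Montefusco and Squassina \cite{AMS}.

On Lipschitz domains, two solutions of \eqref{model} were obtained without
smallness of $[\mu f]^-$ in \cite{DF1,DF2}, under a spectral condition on $f$
and with a threshold depending on the data; \cite{DF2} allows $c_0$ to change
sign. To undo the change of unknown, these papers construct a subsolution lying
below all supersolutions and truncate the equation with it. A convexity
inequality replaces that construction here. For non-constant $\mu$, treated by
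a priori bounds and degree theory, see \cite{ADJT,DJ}.

\medskip
\begin{center}\textbf{Notation.}\end{center}
{\small
\begin{enumerate}
\item $X=H^1_0(\Omega)$, $\|\cdot\|_q$ is the norm of $L^q(\Omega)$,
$q'=q/(q-1)$ and $s^\pm=\max(\pm s,0)$. Integrals are over $\Omega$ unless
otherwise indicated.
\item $L=-\dv(A\nabla\,\cdot)$. For $F\in L^1(\Omega)$, the equation $Lz=F$
means that $\int A\nabla z\cdot\nabla\varphi=\int F\varphi$ for all
$\varphi\in X\cap L^\infty(\Omega)$. We then write $Lz\in L^1(\Omega)$.
\item $|h|_c=(\int c_0h^2)^{1/2}$ is the norm of $h$ in $L^2(c_0\,dx)$.
\item The value of the positive constant $C$ can change at each occurrence.
\end{enumerate}}

\section{Discussion and plan of the proofs}\label{frame}

It suffices to consider $\lambda=\mu=1$. Indeed, divide $A$ and $c_0$ by
$\lambda$. In Theorem~\ref{exist} take $\mu u/\lambda$ as the unknown, which
replaces $f$ by $\mu f/\lambda^2$. In Theorem~\ref{mult} take $\mu u$, which
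replaces $f$ by $\mu f/\lambda$. So from now on
\[
\lambda=\mu=1,\qquad \|f^+\|_{N/2}\le C_N .
\]
We fix $K\ge1+\|f^+\|_p$ and call a constant \emph{universal} if it depends
only on $N$, $p$, $|\Omega|$ and $K$. We may assume $p<\infty$, since
$p=\infty$ can be replaced by $p=N$.

Under the substitution $w=e^u$, problem \eqref{P} becomes
\begin{equation}\label{Q}
Lw=fw+c_0\,g(w),\qquad w\in 1+X,
\end{equation}
where $g(s)=s\ln s$ for $s>0$. We set $g(s)=0$ for $s\le0$. The right-hand side
of \eqref{Q} lies in $L^{(2^*)'}(\Omega)$, so all test functions in $X$ are
allowed. The primitive $G(s)=\int_0^sg$ satisfies
\begin{equation}\label{id}
s\,g(s)-2G(s)=\tfrac12(s^+)^2\qquad\text{for all }s\in\R .
\end{equation}

We look for $w$ in the form $w_0+v$, where $w_0$ solves \eqref{Q} with $c_0=0$.
This removes the source term. On the unit ball the functional is then a small
perturbation of $\frac12\|v\|^2$, which makes its geometry evident. Along a
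Palais--Smale sequence, \eqref{id} shows that $|w^+|_c$ grows hardly faster than
$\|v\|^{1/2}$, while $|g(w)|_c$ grows hardly faster than $\|v\|$. The product of
these two quantities controls $\|v\|^2$, so the sequence is bounded.

To return to $u$ we need $\inf w>0$. It is well known that a solution of
\eqref{P} can be estimated from below by discarding the gradient term, but we
do not yet know that $\ln w$ belongs to $X$. We therefore apply this estimate
to $\ln(1-t+tw)$, $0<t<1$, which does belong to $X$ and, because $g$ is convex
on $[0,\infty)$, satisfies the required inequality.

\section{The link between problems \eqref{P} and \eqref{Q}}\label{link}

In this section $A$ need not be symmetric. For
$u,\varphi\in X\cap L^\infty(\Omega)$ we have
\[
A\nabla(e^u)\cdot\nabla\varphi
=A\nabla u\cdot\nabla(e^u\varphi)-(A\nabla u\cdot\nabla u)\,e^u\varphi ,
\]
and $\varphi\mapsto e^u\varphi$ is a bijection of $X\cap L^\infty(\Omega)$.
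Hence, if one of $Lu$ and $L(e^u)$ is in $L^1(\Omega)$, so is the other, and
\begin{equation}\label{chain}
L(e^u)=e^u\,(Lu-A\nabla u\cdot\nabla u).
\end{equation}
We start with two facts from the linear theory.

\begin{lemma}\label{gap}
There is a universal $\theta\in(0,\frac12]$ such that
\[
\int f^+v^2\le(1-2\theta)\|\nabla v\|_2^2\qquad\text{for all }v\in X.
\]
\end{lemma}

If $\|f^+\|_{N/2}<C_N$, H\"older's inequality gives this at once with
$2\theta=1-\|f^+\|_{N/2}/C_N$. The proof below serves only to make $\theta$
universal and to include the case of equality.

\begin{proof}
Let $B$ be a ball with $|B|=|\Omega|$. Let $\sigma$ be the supremum of
$\int_Bhv^2$ over the pairs $(h,v)\in L^p(B)\times H^1_0(B)$ with
$\|h\|_{N/2}\le C_N$, $\|h\|_p\le K$ and $\|\nabla v\|_2\le1$. These pairs form a
weakly compact set and $H^1_0(B)$ embeds compactly in $L^{2p'}(B)$, so $\sigma$
is attained. At a maximizer $\sigma\le C_N\|v\|_{2^*}^2<1$, since the Sobolev
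inequality is strict on $H^1_0(B)\setminus\{0\}$ \cite[Proposition 1.43]{W}.
Schwarz symmetrization of $f^+$ and $|v|$ preserves Lebesgue norms, does not
decrease $\int f^+v^2$ and does not increase $\|\nabla v\|_2$
\cite[Theorem 3.4 and Lemma 7.17]{LL}. Thus we can take $2\theta=1-\sigma$.
\end{proof}

The second fact is the classical level set estimate \cite{St,LU}. We include
its proof for completeness.

\begin{lemma}\label{sup}
Let $N/2<q<\infty$, and let $a,b\ge0$ satisfy $\|a\|_q,\|b\|_q\le D$. Suppose
that $z\in X$, $Lz\in L^1(\Omega)$, and $Lz\le az+b$ a.e.\ in $\{z>0\}$. Then $z$
is bounded above. If moreover
\begin{equation}\label{small}
\int av^2\le(1-\theta)\|\nabla v\|_2^2\qquad\text{for all }v\in X,
\end{equation}
then $\|z^+\|_\infty$ and $\|\nabla z^+\|_2$ are bounded by a constant depending
only on $N$, $q$, $|\Omega|$, $D$ and $\theta$.
\end{lemma}

\begin{proof}
For $k\ge0$ put $z_k=(z-k)^+$, $m(k)=|\{z>k\}|$ and $y(k)=\|z_k\|_1$. Then $y$ is
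Lipschitz and $y'=-m$ a.e. Testing with $\min(z_k,j)$ and letting $j\to\infty$,
we get
\begin{equation}\label{level}
\|\nabla z_k\|_2^2\le\int az_k^2+\int(ka+b)z_k .
\end{equation}
With $\delta=2/N-1/q>0$, the Sobolev and H\"older inequalities give
\[
C_N\|z_k\|_{2^*}\le Dm(k)^\delta\big(\|z_k\|_{2^*}+(k+1)m(k)^{1/2^*}\big).
\]
As $m(k)\le y(0)/k$, there is $k_0\ge1$ such that $Dm(k)^\delta\le C_N/2$ for
$k\ge k_0$. For these $k$,
\[
y(k)\le m(k)^{1-1/2^*}\|z_k\|_{2^*}\le Ck\,m(k)^{1+\delta}.
\]
Setting $\gamma=\delta/(1+\delta)$, this reads $(k^\gamma)'\le-C(y^\gamma)'$ as
long as $y>0$. So $y(k)=0$ once $k^\gamma>k_0^\gamma+Cy(0)^\gamma$. This bounds
$z^+$ in terms of $N$, $q$, $D$ and any upper bound for $y(0)=\|z^+\|_1$. Under
\eqref{small}, inequality \eqref{level} with $k=0$ yields
$\theta\|\nabla z^+\|_2^2\le\int bz^+\le CD\|\nabla z^+\|_2$, which bounds
$\|\nabla z^+\|_2$ and hence $y(0)$.
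\end{proof}

From now on $M>0$ denotes the universal bound given by Lemma~\ref{sup} for
$q=p$ and $D=K$.

\begin{lemma}\label{back}
Suppose that \eqref{small} holds for $a=c_0$. Then every solution $w$ of
\eqref{Q} lies between two positive constants, and $\ln w$ is a bounded
solution of \eqref{P}.
\end{lemma}

\begin{proof}
Testing \eqref{Q} with $w^-\in X$ gives $\|\nabla w^-\|_2^2\le\int f(w^-)^2$, so
$w\ge0$ by Lemma~\ref{gap}. The function $\ln(1+w)$ is in $L^s(\Omega)$ for every
$s<\infty$, so $h=f^++c_0\ln(1+w)$ is in $L^q(\Omega)$ for $N/2<q<p$.
Lemma~\ref{sup}, with $z=w-1$ and $a=b=h$, shows that $w$ is bounded.

For $0<t<1$ let $w_t=1-t+tw$ and $u_t=\ln w_t\in X\cap L^\infty(\Omega)$. Since
$g$ is convex on $[0,\infty)$ and $g(1)=0$, we have $tg(w)\ge g(w_t)=w_tu_t$.
Also $0\le tw\le w_t$. Therefore
\[
Lw_t=tfw+tc_0\,g(w)\ge w_t\,(c_0u_t-f^-),
\]
and \eqref{chain} gives $Lu_t\ge c_0u_t-f^-$. By Lemma~\ref{sup}, with $z=-u_t$,
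$a=c_0$ and $b=f^-$, we have $u_t\ge-C$ with $C$ independent of $t$. Letting
$t\to1$ we find $w\ge e^{-C}$. Thus $\ln w\in X\cap L^\infty(\Omega)$, and it
solves \eqref{P} by \eqref{chain}.
\end{proof}

\section{On the geometry of the functional}\label{geometry}

In this section and the next, $A$ is symmetric and $c_0\not\equiv0$. By
Lemma~\ref{gap},
\[
\|v\|^2:=\int\big(A\nabla v\cdot\nabla v-fv^2\big)\ge2\theta\|\nabla v\|_2^2
\]
defines an equivalent Hilbert norm on $X$. Let $z_0\in X$ represent the linear
form $\varphi\mapsto\int f\varphi$ in this Hilbert space. Then $w_0=1+z_0$
satisfies $Lw_0=fw_0$, and $w_0\le1+M$ by Lemma~\ref{sup} with $a=b=f^+$. For
$v\in X$ we write $w=w_0+v$ and define
\[
I(v)=\tfrac12\|v\|^2-\Psi(v),\qquad \Psi(v)=\int c_0\,G(w).
\]

Since $p>N/2$, we can fix $r=r(N,p)$ such that
\[
1<r<4/3,\qquad 2rp'<2^* .
\]
The function $g$ is continuous, and $s^++|g(s)|\le C(1+s^+)^r$. As $X$ embeds
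compactly in $L^{2rp'}(\Omega)$, the map $v\mapsto g(w)$ takes weakly convergent
sequences in $X$ to strongly convergent sequences in $L^{2p'}(\Omega)$. By
H\"older's inequality it follows that $\Psi\in C^1(X)$, with
$\Psi'(v)\varphi=\int c_0\,g(w)\varphi$, and that
\begin{equation}\label{compact}
v_n\rightharpoonup v\quad\Longrightarrow\quad
\Psi(v_n)\to\Psi(v)\ \text{ and }\ \Psi'(v_n)\to\Psi'(v)\text{ in }X^* .
\end{equation}
In particular, $v$ is a critical point of $I$ exactly when $w$ solves
\eqref{Q}. Since $w^+\le1+M+|v|$, the same growth bound and embedding give a
universal $C_1$ such that
\begin{equation}\label{growth}
|w^+|_c+|g(w)|_c\le C_1\|c_0\|_p^{1/2}\,(1+\|v\|)^r\qquad\text{for all }v\in X.
\end{equation}

\begin{lemma}\label{geom}
If $\|c_0\|_p\le(8C_1)^{-2}$, then $I(0)\le1/8$, and $I(v)\ge3/8$ for $\|v\|=1$.
Moreover, $I(v_0)<0$ for some $v_0\in X$ with $\|v_0\|>1$.
\end{lemma}

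\begin{proof}
By \eqref{id}, $|G(s)|\le(s^++|g(s)|)^2$. So \eqref{growth} gives
$|\Psi(v)|\le4^r/64\le1/8$ for $\|v\|\le1$, which proves the first assertion.
Next take $\varphi\in X$ with $\varphi\ge0$ and $c_0\varphi\not\equiv0$. Since
$G\ge-1/4$ and $G(s)/s^2\to\infty$ as $s\to+\infty$, Fatou's lemma shows that
$\Psi(t\varphi)/t^2\to\infty$ as $t\to+\infty$. Hence $I(t\varphi)\to-\infty$.
\end{proof}

\section{Boundedness of the Palais--Smale sequences}\label{PS}

The next lemma is the heart of the argument. It does not require $c_0$ to be
small.

\begin{lemma}\label{ps}
Every sequence $(v_n)\subset X$ with $\sup_nI(v_n)<\infty$ and $I'(v_n)\to0$ is
bounded and has a convergent subsequence.
\end{lemma}

\begin{proof}
We drop the index $n$ and put $R=1+\|v\|$. Since $v=w-w_0$, identity \eqref{id}
gives
\[
2I(v)-I'(v)v=\int c_0\big(g(w)v-2G(w)\big)
=\tfrac12|w^+|_c^2-\int c_0\,g(w)w_0 .
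\]
By the Cauchy--Schwarz inequality and \eqref{growth},
\[
|w^+|_c^2\le CR+2\,|w_0|_c\,|g(w)|_c\le CR^r .
\]
As $2G(s)\le s^+g(s)$, the same two inequalities now yield
\[
\|v\|^2=2I(v)+2\Psi(v)\le C+|w^+|_c\,|g(w)|_c\le CR^{3r/2}.
\]
Here $C$ is independent of $n$ and $3r/2<2$, so $(v_n)$ is bounded.

Identifying $X^*$ with $X$, we have $v_n=I'(v_n)+\Psi'(v_n)$. By
\eqref{compact}, any weakly convergent subsequence of $(v_n)$ converges
strongly.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

We use the mountain pass theorem \cite{AR,W} in the following form. Let $I$ be
a $C^1$ functional on a Hilbert space, such that every sequence with $I(v_n)$
bounded and $I'(v_n)\to0$ has a convergent subsequence. If $\|v_0\|>1$ and
$\max\{I(0),I(v_0)\}<\beta:=\inf_{\|v\|=1}I(v)$, then $I$ has a critical value
in $[\beta,\infty)$.

\begin{proof}[Proof of Theorem~\ref{mult}]
Choose a universal $\oc\le(8C_1)^{-2}$ so small that $\|c_0\|_p<\oc$ implies
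$\|c_0\|_{N/2}\le C_N/2$, and hence \eqref{small} for $a=c_0$. By
\eqref{compact}, $I$ is sequentially weakly lower semicontinuous, so it attains
its minimum on the closed unit ball at some $v_1$. By Lemma~\ref{geom},
$I(v_1)\le1/8$ and $\|v_1\|<1$, so $v_1$ is a critical point.
Lemmas~\ref{geom} and~\ref{ps} and the mountain pass theorem give a critical
point $v_2$ with $I(v_2)\ge3/8$. By Lemma~\ref{back}, $\ln(w_0+v_1)$ and
$\ln(w_0+v_2)$ are two distinct bounded solutions of \eqref{P}.
\end{proof}

The existence theorem relies only on \eqref{chain} and on Lemmas~\ref{gap}
and~\ref{sup}.

\begin{proof}[Proof of Theorem~\ref{exist}]
Here $f\ge0$. By Lemma~\ref{gap} there is a universal $\oc$ such that, for
$\|c_0\|_p<\oc$, the function $a=f+Mc_0$ satisfies $\|a\|_p\le K$ and
\eqref{small}. Let $T_k(s)=\max(-k,\min(s,k))$ and
\[
H_n(x,s,\xi)=T_n\big(H(x,T_M(s),\xi)\big),
\quad\text{so that}\quad |H_n|\le|\xi|^2+a .
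\]
The map $u\mapsto H_n(x,u,\nabla u)$ is continuous from $X$ into a bounded
subset of $L^2(\Omega)$, and $L^{-1}:L^2(\Omega)\to X$ is compact. Schauder's
fixed point theorem therefore gives $u_n\in X$ with
$Lu_n=H_n(x,u_n,\nabla u_n)$. Since $|Lu_n|\le n$, each $u_n$ is bounded, by
Lemma~\ref{sup}.

By \eqref{chain}, both functions $z=e^{\pm u_n}-1$ satisfy $Lz\le az+a$. As
$u_n^\pm\le z^+$ and $|\nabla u_n^\pm|\le|\nabla z^+|$, Lemma~\ref{sup} yields
\[
\|u_n\|_\infty\le M,\qquad\|\nabla u_n\|_2\le2M .
\]
In particular $T_M(u_n)=u_n$. Along a subsequence, $u_n$ converges weakly in $X$
and a.e.\ to some $u\in X\cap L^\infty(\Omega)$.

Put $d_n=u_n-u$ and $\psi(s)=\sinh3s$, so that $\psi'-2|\psi|\ge1$. We test the
equation of $u_n$ with $\psi(d_n)$ and use
$|\nabla u_n|^2\le2|\nabla d_n|^2+2|\nabla u|^2$. This gives
\[
\|\nabla d_n\|_2^2\le\int\big(a+2|\nabla u|^2\big)|\psi(d_n)|
-\int\psi'(d_n)\,A\nabla u\cdot\nabla d_n .
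\]
The first integral tends to $0$ by dominated convergence. So does the second,
because $\psi'(d_n)A\nabla u$ converges strongly and
$\nabla d_n\rightharpoonup0$ in $L^2(\Omega)$. Thus $u_n\to u$ in $X$. Along a
further subsequence, $\nabla u_n$ converges a.e.\ and is dominated by a function
in $L^2(\Omega)$. Then $H_n(x,u_n,\nabla u_n)\to H(x,u,\nabla u)$ in
$L^1(\Omega)$, and $u$ solves \eqref{general}.
\end{proof}

\section{Final Remarks}\label{final}

The factor $\lambda^2$ in Theorem~\ref{exist} cannot be omitted. Take
$A=\lambda I$ and $H=\mu|\xi|^2+f$ with $f\gneqq0$. If $u$ solves
\eqref{general}, then for every $\varphi\in C_0^\infty(\Omega)$
\[
\int f\varphi^2
=\int\big(2\lambda\varphi\nabla u\cdot\nabla\varphi-\mu\varphi^2|\nabla u|^2\big)
\le\frac{\lambda^2}{\mu}\int|\nabla\varphi|^2 .
\]
For fixed $\mu$ and $f$ this fails when $\lambda$ is small.

The bound on $\|f^+\|_{N/2}$ was used only to prove Lemma~\ref{gap}. Both
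theorems therefore hold whenever the normalized $f$ satisfies the inequality
in that lemma for some $\theta>0$, with $\oc$ depending also on $\theta$.

Finally, the sign of $c_0$ is used both in the convexity step of
Lemma~\ref{back} and in the Cauchy--Schwarz inequality of Lemma~\ref{ps}. Our
argument does not cover the sign-changing coefficients of \cite{JR,DF2}, nor the
non-constant $\mu$ of \cite{ADJT,DJ}.

\end{document}
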